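\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{|\!|\!| #1|\!|\!|}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[A short proof of the decomposition of correlation sequences]{A short proof of the nilsequence decomposition of multiple correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

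\begin{abstract}
N.~Frantzikinakis proved that a multiple correlation sequence of $\ell$ commuting transformations can be approximated in uniform density by $(\ell-1)$-step nilsequences. We give a short proof of this theorem, and of its polynomial version, by an induction in Hilbert space. Beyond textbook facts, we use only the Host-Kra structure theorem for one ergodic transformation and the existence of means of nilsequences. Both already underlie the original proof. Its other ingredients are not needed: the convergence theorems for commuting transformations, the theory of uniformity seminorms on $\ell^\infty$, and the approximation of nilsequences by correlation sequences.
\end{abstract}

\subjclass[2020]{Primary: 37A30; Secondary: 11B30, 37A05.}
\keywords{Correlation sequences, nilsequences, commuting transformations.}

\maketitle

\section{Introduction and results}

\subsection{Main result}
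By a \emph{system} $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ we mean $\ell$ commuting invertible measure preserving maps of a probability space. We are concerned with its \emph{multiple correlation sequences}
\begin{equation}\label{E:cor}
a(n)=\int T_1^nf_1\cdot\ldots\cdot T_\ell^nf_\ell\,d\mu, \qquad f_1,\ldots,f_\ell\in L^\infty(\mu),
\end{equation}
and with how close they are to sequences of the following algebraic kind.

\begin{definition}[\cite{BHK05}]
Let $G$ be a Lie group that is nilpotent of step at most $s$, and let $\Gamma$ be a discrete cocompact subgroup. Then $G/\Gamma$ is called an \emph{$s$-step nilmanifold}, and for $g\in G$ and $\phi\in C(G/\Gamma)$ we call $(\phi(g^n\Gamma))$ an \emph{$s$-step nilsequence}. For $s=0$ these are the constants.
\end{definition}

V.~Bergelson, B.~Host, and B.~Kra \cite{BHK05} treated the case $T_i=T^i$ with $T$ ergodic. They showed that \eqref{E:cor} is then a uniform limit of $(\ell-1)$-step nilsequences plus a sequence that tends to zero in uniform density. Polynomial iterates and non-ergodic $T$ were handled by A.~Leibman \cite{L10,L15}. The first result for arbitrary systems is due to N.~Frantzikinakis, and our purpose is to give it a simpler proof.

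\begin{theorem}[{\cite[Theorem 1.1]{Fr15}}]\label{T:1}
Let $\ell\in\N$, let $a$ be given by \eqref{E:cor} with $f_1,\ldots,f_\ell$ bounded by $1$, and let $\varepsilon>0$. Then $a=a_{st}+a_{er}$, where
\begin{enumerate}
\item $a_{st}$ is an $(\ell-1)$-step nilsequence bounded by $1$;
\item $\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|a_{er}(n)|^2$ exists and is at most $\varepsilon$.
\end{enumerate}
\end{theorem}

In \cite{Fr15} the sequence $a$ is projected onto the nilsequences. For this one must know beforehand that the uniform averages of $a$ against every nilsequence converge. That is obtained by approximating nilsequences by correlation sequences, with the help of a lemma of B.~Green and T.~Tao, and then applying T.~Austin's version \cite{Au10} of Tao's convergence theorem \cite{Ta08}. The error is controlled using a modified inverse theorem and a decomposition theorem for bounded sequences \cite{HK09}, which are built on the structure theorem of \cite{HK05}.

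We project in $L^2(\mu)$ instead, where no convergence question arises. Write $a(n)=\langle v_n,f\rangle$, with $v_n$ a product of $\ell-1$ functions. The vectors $f$ for which this sequence is approximable by nilsequences form a closed subspace $V$. A vector outside $V$ correlates with a weak limit $u$ of averages of the $v_m$ with nilsequence weights. The weight may change from one averaging interval to the next, and for this reason the structure theorem can be applied directly. Now $\langle v_n,u\rangle$ is an integral of products of nilsequences and correlation sequences of $\ell-1$ transformations. Induction and a variance estimate give $u\in V$. Hence $V^\perp=\{0\}$.

The same induction covers polynomial iterates, for which \cite{Fr15} relies on the convergence theorem of M.~Walsh \cite{W12}.

\begin{theorem}[{\cite[Theorem 1.2]{Fr15}}]\label{T:2}
Given $m,d\in\N$ there is $k\in\N$ with the following property. For every system, all $p_{i,j}\in\Z[t]$ of degree at most $d$, and all $f_1,\ldots,f_m$ bounded by $1$, the sequence
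\begin{equation}\label{E:poly}
a(n)=\int\prod_{j=1}^m T_1^{p_{1,j}(n)}\cdots T_\ell^{p_{\ell,j}(n)}f_j\,d\mu
\end{equation}
satisfies the conclusion of Theorem~\ref{T:1} with $k$ in place of $\ell-1$.
\end{theorem}

The earlier argument closest to ours is that of J.~Andreevski and F.~Hern\'andez \cite{AH26}. They too split $L^2(\mu)$ by means of limits of weighted averages, and they lower the complexity by the substitution $m=n+h$, a device that comes from the reducible functions of \cite{W12}. However, their aim is to sharpen Frantzikinakis' theorem, and they take that theorem and Walsh's as inputs. Our point is that, with weak limits and Lemma~\ref{L:hull} below, an induction of this type needs neither. Passing to a limit measure in the variable $h$ has precedents in proofs of norm convergence; see \cite{Au15} and \cite[Lemma 3.1]{Liu26}.

\subsection{A more general framework}
Only one property of correlation sequences matters for the proof, and it can be stated without reference to a system. Let $\D$ be the closed unit disc, and give $\Omega:=\D^\Z$ the compact metrizable topology of pointwise convergence.

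\begin{definition}
Let $K_0$ consist of the constant sequences in $\Omega$. For $s\geq1$, let $K_s$ consist of the sequences $(\langle v_n,f\rangle)_{n\in\Z}$, where $f$ and the $v_n$ lie in the closed unit ball of some Hilbert space and
\begin{equation}\label{E:ch}
c_h:=\big(\langle v_n,v_{n+h}\rangle\big)_{n\in\Z}\in K_{s-1}\quad\text{for every } h\in\Z.
\end{equation}
\end{definition}

Let $\cN_s$ be the closure in $\ell^\infty(\Z)$ of the set of $s$-step nilsequences with respect to the seminorm given by
$$
\norm{a}_2^2:=\limsup_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|a(n)|^2 .
$$

\begin{theorem}\label{T:3}
For every $s\geq0$ we have $K_s\subset\cN_s$.
\end{theorem}

A one-line computation will show that the sequence in Theorem~\ref{T:1} lies in $K_{\ell-1}$.

\subsection{Applications}
Uniform averages of sequences in $\cN_s$ converge. So weak convergence of multiple ergodic averages for commuting transformations, which is an input in \cite{Fr15}, is here a consequence.

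It was asked in \cite{Fr15} whether one can take $\varepsilon=0$ if uniform limits of nilsequences are allowed. J.~Leng \cite{Le25} proved this for linear iterates by way of a structure theorem for commuting actions, and polynomial iterates were settled in \cite{AH26}. With one additional fact about distal systems, our induction also yields these results for commuting transformations.

\begin{theorem}\label{T:4}
Every $a\in K_s$ can be written as $a_{st}+a_{er}$, where $a_{st}$ is a uniform limit of $s$-step nilsequences, $\norm{a_{st}}_\infty\leq1$, and $\norm{a_{er}}_2=0$.
\end{theorem}

This supplement plays no part in the proofs of Theorems~\ref{T:1}--\ref{T:3}.

\subsection{Notation}
Sequences are indexed by $\Z$; the statements for $\N$ follow by restriction. We write $[N]:=\{1,\ldots,N\}$, and $\E_{n\in I}$ for the average over a finite set $I$. A bounded sequence $a$ \emph{has a mean} if $\E_{n\in I}a(n)$ tends to a limit $\Av(a)$ as the length of the interval $I\subset\Z$ tends to infinity. Inner products are linear in the first variable, and $Tf:=f\circ T$.

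\section{Proofs of results}

\subsection{Nilsequences and the Host-Kra structure theorem}\label{SS:background}
Taking products of nilmanifolds shows that the $s$-step nilsequences form an algebra closed under conjugation. The base point is immaterial: if $y=x\Gamma$, then $\phi(g^ny)=\phi(x(x^{-1}gx)^n\Gamma)$ is again an $s$-step nilsequence. Every nilsequence has a mean \cite{L05,Les91}. By approximation and the Cauchy-Schwarz inequality we deduce:
\begin{itemize}
\item[(N1)] $\cN_s$ is a linear space that contains $\cN_{s-1}$ and every bounded $a$ with $\norm a_2=0$. It is closed under uniform limits and under multiplication by $s$-step nilsequences.
\item[(N2)] If $a,b\in\cN_s$, then $a\bar b$ has a mean.
\end{itemize}

Let $S$ be an invertible ergodic transformation of a standard probability space $(W,\nu)$. The Host-Kra seminorms of $F\in L^\infty(\nu)$ are given by
\begin{equation}\label{E:HK}
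\nnorm F_1:=\Big|\int F\,d\nu\Big|,\qquad
\nnorm F_{r+1}^{2^{r+1}}:=\lim_{H\to\infty}\E_{h\in[H]}\nnorm{F\cdot S^h\bar F}_r^{2^r}.
\end{equation}

\begin{theorem}[{\cite[Lemma 4.3 and Theorem 10.1]{HK05}; see also \cite{HK18}}]\label{T:HK}
Let $s\geq1$ and $\nnorm F_{s+1}>0$. Then there are an $s$-step nilmanifold $Y=G/\Gamma$, an element $g\in G$, a measurable map $\pi\colon W\to Y$ with $\pi(S\omega)=g\pi(\omega)$ almost everywhere, and a continuous $\phi\colon Y\to\D$, such that $\int F\cdot\overline{\phi\circ\pi}\,d\nu\neq0$.
\end{theorem}

In the usual wording, $F$ has nonzero conditional expectation on a factor that is an inverse limit of $s$-step nilsystems. The form above follows because the continuous functions on these nilsystems are dense in $L^2$ of that factor.

\begin{remark}
We use Theorem~\ref{T:HK} only to know that $(F(S^n\omega))$ correlates with an $s$-step nilsequence for almost every $\omega$. An input of this strength is unavoidable, because Theorem~\ref{T:1} implies it. Indeed, let $D$ be the dual function of $F$, so that $\int FD\,d\nu=\nnorm F_{s+1}^{2^{s+1}}$ (see \cite[Chapter 8]{HK18}). For almost every $\omega$ and all $n$, the value $D(S^n\omega)$ is the limit, along a fixed sequence of cubes, of the averages in $h\in\Z^{s+1}$ of $\prod_{0\neq\eta\in\{0,1\}^{s+1}}F_\eta(S^{n+\eta\cdot h}\omega)$, where $F_\eta\in\{F,\bar F\}$. Grouping the factors by the first nonzero coordinate of $\eta$ puts this product in the form $\prod_{i=1}^{s+1}b_i(h+ne_i)$. By the correspondence principle, $(D(S^n\omega))$ has the form \eqref{E:cor} with $\ell=s+1$. It correlates with $(F(S^n\omega))$ by the ergodic theorem, and Theorem~\ref{T:1} lets us replace it by a nilsequence.
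\end{remark}

We also recall van der Corput's inequality. If $(w_n)$ is a bounded sequence in a Hilbert space and $\gamma(h):=\limsup_{N}|\E_{n\in[N]}\langle w_n,w_{n+h}\rangle|$, then
\begin{equation}\label{E:vdc}
\limsup_{N\to\infty}\norm{\E_{n\in[N]}w_n}^2\leq\limsup_{H\to\infty}\E_{h\in[H]}\gamma(h).
\end{equation}
To see this, replace $w_n$ by $\E_{h\in[H]}w_{n+h}$ and use the Cauchy-Schwarz inequality to bound the left side by $\frac{\gamma(0)}H+\frac2{H^2}\sum_{J<H}\sum_{h\in[J]}\gamma(h)$. Then let $H\to\infty$.

\subsection{Proof of Theorem~\ref{T:3}}
Let $S$ be the shift on $\Omega$, given by $(S\omega)(n):=\omega(n+1)$.

\begin{lemma}\label{L:compact}
Each $K_s$ is compact and invariant under $S^{\pm1}$.
\end{lemma}

\begin{proof}
We use induction, the case $s=0$ being clear. For invariance, replace $v_n$ by $v_{n\pm1}$. Next, take a sequence of elements of $K_s$, represented by vectors $f^j$ and $v_n^j$, $j\in\N$. Along a subsequence of $j$, each of the countably many inner products among $f^j$ and the $v_n^j$ converges. The limits form a positive semidefinite matrix with diagonal entries at most $1$. This is the Gram matrix of some vectors $f$ and $v_n$ in the unit ball of a Hilbert space. They satisfy \eqref{E:ch} because $K_{s-1}$ is closed, so the subsequence converges to an element of $K_s$.
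\end{proof}

\subsubsection{Local correlation}
The next lemma is a weak, qualitative substitute for the inverse theorem of \cite{HK09}. The estimate \eqref{E:anti} in its proof is the anti-uniformity computation of \cite{Fr15}.

\begin{lemma}\label{L:local}
Let $s\geq1$ and $a\in K_s$ with $\norm a_2>0$. Then there are an $s$-step nilmanifold $Y=G/\Gamma$, an element $g\in G$, a continuous $\phi\colon Y\to\D$, points $y_N\in Y$, and intervals $I_N$ of length $N$, such that
$$
\lim_{N\to\infty}\E_{m\in I_N}a(m)\overline{\phi(g^my_N)}\neq0.
$$
\end{lemma}

\begin{proof}
Let $W$ be the orbit closure of $a$, which lies in $K_s$ by Lemma~\ref{L:compact}, and let $F(\omega):=\omega(0)$. Since $\norm a_2>0$, a weak$^*$ limit of measures $\E_{n\in I}\delta_{S^na}$, along suitable intervals with $|I|\to\infty$, is an invariant measure on $W$ that gives $|F|^2$ a positive integral. The same holds for one of its ergodic components $\nu$.

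Let $\omega\in W$ be generic for $\nu$. We claim that for all $r\geq0$, $b\in K_r$, and $\Phi\in C(W)$,
\begin{equation}\label{E:anti}
\limsup_{N\to\infty}\big|\E_{n\in[N]}b(n)\Phi(S^n\omega)\big|\leq\nnorm\Phi_{r+1}.
\end{equation}
For $r=0$ this follows from genericity. For $r\geq1$, write $b(n)=\langle v_n,f\rangle$ as in the definition of $K_r$, and put $w_n:=\Phi(S^n\omega)v_n$. Then
$$
\langle w_n,w_{n+h}\rangle=c_h(n)\,(\Phi\cdot S^h\bar\Phi)(S^n\omega),\qquad c_h\in K_{r-1}.
$$
By \eqref{E:vdc} and the case $r-1$, the square of the left side of \eqref{E:anti} is at most $\limsup_H\E_{h\in[H]}\nnorm{\Phi\cdot S^h\bar\Phi}_r$. By H\"older's inequality and \eqref{E:HK}, this is at most $\nnorm\Phi_{r+1}^2$, as claimed.

Since $\omega$ itself lies in $K_s$, we may take $b=\omega$ and $\Phi=\bar F$. This gives
$$
0<\int|F|^2\,d\nu\leq\nnorm{\bar F}_{s+1}=\nnorm F_{s+1}.
$$
Let $Y,g,\pi,\phi$ be given by Theorem~\ref{T:HK}. By the pointwise ergodic theorem, there is $\omega'\in W$ with
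$$
\lim_{N\to\infty}\E_{m\in[N]}\omega'(m)\overline{\phi(g^m\pi(\omega'))}=\int F\cdot\overline{\phi\circ\pi}\,d\nu\neq0.
$$
As $\omega'$ is in the orbit closure of $a$, there are $t_N\in\Z$ with $|a(t_N+m)-\omega'(m)|\leq1/N$ for $m\in[N]$. Take $I_N:=t_N+[N]$ and $y_N:=g^{-t_N}\pi(\omega')$.
\end{proof}

\subsubsection{Convex hulls}
The space $\cN_s$ is not closed under pointwise limits, but the following is true. It is an approximate form of Leibman's theorem on integrals of nilsequences \cite{L15}, and in this form B.~Maurey's sampling argument \cite{Pi81} is enough to prove it.

\begin{lemma}\label{L:hull}
Let $L$ be a compact subset of $\Omega$ contained in $\cN_s$. Then every pointwise limit $b$ of convex combinations of elements of $L$ belongs to $\cN_s$.
\end{lemma}

\begin{proof}
View the convex combinations as probability measures on $L$, and let $\lambda$ be a weak$^*$ limit point of these. Then $b(n)=\int_Lx(n)\,d\lambda(x)$ for all $n$. Given $x_1,\ldots,x_r\in L$, put
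$$
e:=b-\frac1r\sum_{j=1}^rx_j,\qquad \rho:=\lambda-\frac1r\sum_{j=1}^r\delta_{x_j}.
$$
Then $|e(n)|^2=\iint x(n)\overline{x'(n)}\,d\rho(x)\,d\rho(x')$. By (N2) and bounded convergence, the averages of $|e|^2$ along any sequence of intervals with lengths tending to infinity converge to $\iint\Av(x\overline{x'})\,d\rho\,d\rho$. Therefore
$$
\norm e_2^2=\lim_{N\to\infty}\E_{n\in[N]}|e(n)|^2.
$$
Now choose $x_1,\ldots,x_r$ independently with law $\lambda$. For each $n$, the expectation of $|e(n)|^2$ is the variance of an average of $r$ independent $\D$-valued random variables, so it is at most $1/r$. By bounded convergence, the expectation of $\norm e_2^2$ is at most $1/r$, and hence $\norm e_2^2\leq1/r$ for some choice. Since $\frac1r\sum_jx_j\in\cN_s$ and $r$ is arbitrary, $b\in\cN_s$.
\end{proof}

\subsubsection{The induction}\label{SS:induction}
Clearly $K_0\subset\cN_0$. Let $s\geq1$, assume that $K_{s-1}\subset\cN_{s-1}$, and let $(v_n)$ be a sequence in the unit ball of a Hilbert space $\cH$ that satisfies \eqref{E:ch}. By (N1),
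$$
V:=\big\{f\in\cH\colon(\langle v_n,f\rangle)_{n\in\Z}\in\cN_s\big\}
$$
is a closed subspace of $\cH$. It suffices to show that $V=\cH$.

Suppose instead that $f$ is a unit vector orthogonal to $V$. The sequence $a(n):=\langle v_n,f\rangle$ lies in $K_s$ but not in $\cN_s$, so $\norm a_2>0$. Apply Lemma~\ref{L:local}, and pass to a subsequence along which the vectors
$$
\E_{m\in I_N}\overline{\phi(g^my_N)}\,v_m
$$
converge weakly to some $u\in\cH$. The lemma says that $\langle u,f\rangle\neq0$.

For fixed $n$, translating $I_N$ by $n$ changes an average of terms bounded by $1$ by at most $2|n|/N$. So we may substitute $m=n+h$ and obtain, along the subsequence,
$$
\langle v_n,u\rangle=\lim_N\E_{m\in I_N}\phi(g^my_N)\langle v_n,v_m\rangle
=\lim_N\E_{h\in I_N}\phi(g^ng^hy_N)\,c_h(n).
$$
Thus $(\langle v_n,u\rangle)$ is a pointwise limit of convex combinations of elements of
$$
L:=\big\{(\phi(g^ny)\,c(n))_{n\in\Z}\colon y\in Y,\ c\in K_{s-1}\big\}\subset\Omega.
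$$
This set is compact, being a continuous image of $Y\times K_{s-1}$. It is contained in $\cN_s$ by the induction hypothesis and (N1). Lemma~\ref{L:hull} gives $u\in V$, which contradicts $\langle u,f\rangle\neq0$. \qed

\subsection{Proof of Theorem~\ref{T:1}}\label{SS:main}
We check by induction on $\ell$ that $a\in K_{\ell-1}$. For $\ell=1$ the sequence is constant. For $\ell\geq2$, put $R_i:=T_iT_\ell^{-1}$ and $v_n:=\prod_{i<\ell}R_i^nf_i\in L^2(\mu)$. Then $a(n)=\langle v_n,\bar f_\ell\rangle$, and
$$
\langle v_n,v_{n+h}\rangle=\int\prod_{i<\ell}R_i^n\big(f_i\cdot R_i^h\bar f_i\big)\,d\mu
$$
has the form \eqref{E:cor} with $\ell-1$ commuting transformations and functions bounded by $1$. Hence $a\in K_{\ell-1}$.

By Theorem~\ref{T:3} there is an $(\ell-1)$-step nilsequence $\psi$ with $\norm{a-\psi}_2^2\leq\varepsilon$. Let $\tau\colon\C\to\D$ be the nearest point map. It is $1$-Lipschitz and fixes each $a(n)$. So $a_{st}:=\tau\circ\psi$ is an $(\ell-1)$-step nilsequence bounded by $1$, and $a_{er}:=a-a_{st}$ satisfies $\norm{a_{er}}_2^2\leq\varepsilon$. Since $a_{er}\in\cN_{\ell-1}$, the limit in (ii) exists by (N2). \qed

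\subsection{Proof of Theorem~\ref{T:2}}
In view of the previous paragraph, it is enough to show that \eqref{E:poly} lies in $K_k$ for some $k=k(m,d)$. This is Bergelson's PET induction \cite{Be87}. Note first that $K_0\subset K_1$ (take $v_n=1\in\C$), and hence $K_s\subset K_{s+1}$ for all $s$.

For $z\in\Z^\ell$ write $T^z:=T_1^{z_1}\cdots T_\ell^{z_\ell}$. Let $P$ be a finite set of nonzero elements of $\Z[t]^\ell$ that have degree at most $d$ and vanish at $0$. A \emph{$P$-correlation} is a sequence
$$
\int f_0\cdot\prod_{p\in P}T^{p(n)}f_p\,d\mu
$$
with all functions bounded by $1$. After absorbing constant terms into the functions and merging factors with equal iterates, \eqref{E:poly} is a $P$-correlation with $|P|\leq m$. The \emph{weight} of $P$ is $w=(w_d,\ldots,w_1)$, where $w_i$ counts the distinct leading coefficients (in $\Z^\ell$) of the members of degree $i$. Its entries have sum $|w|\leq|P|$. Weights are well ordered lexicographically.

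We show by induction on $w$ that for every $m$ there is $k(w,m)$ such that $K_{k(w,m)}$ contains all $P$-correlations with $P$ of weight $w$ and $|P|\leq m$. If $w=0$, then $P$ is empty and we take $k(w,m)=0$. Otherwise, let $q\in P$ have the least degree $j$, and put $v_n:=\prod_{p\in P}T^{p(n)}f_p$. The $P$-correlation equals $\langle v_n,\bar f_0\rangle$. Composing with $T^{-q(n)}$ shows that $\langle v_n,v_{n+h}\rangle$ is a $P_h$-correlation, where $P_h$ consists of the nonzero polynomials among
$$
p(t)-q(t),\qquad p(t+h)-p(h)-q(t),\qquad p\in P.
$$
The polynomials $p(t)$ and $p(t+h)-p(h)$ have the same leading term. Hence passing from $P$ to $P_h$ leaves $w_i$ unchanged for $i>j$ and lowers $w_j$ by one. Also $|P_h|\leq2m$. So we can take
$$
k(w,m):=1+\max\{k(w',2m)\colon w'<w,\ |w'|\leq2m\},
$$
a maximum over a finite set. Finally, let $k:=\max_{|w|\leq m}k(w,m)$. \qed

\subsection{Proof of Theorem~\ref{T:4}}
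Let $\mathcal A_s$ be the uniform closure of the $s$-step nilsequences, and let $\cM_s$ consist of the sums $\psi+e$ with $\psi\in\mathcal A_s$, $e$ bounded, and $\norm e_2=0$.

Orbit closures in nilsystems are distal, minimal, and uniquely ergodic \cite[Chapter 11]{HK18}. These properties pass to inverse limits, so they hold for the orbit closure $Z$ of a point in a countable product of $s$-step nilsystems. Evaluation along the orbit identifies $C(Z)$ with a subalgebra of $\mathcal A_s$, and $\Av$ with integration against the invariant measure $m_Z$, which has full support. Every countable subset of $\mathcal A_s$ lies in some such $C(Z)$.

In particular, for $\psi\in\mathcal A_s$, each set $\{n\colon|\psi(n)|>t\}$ is empty or has positive density. As in \cite{L15}, it follows that $\norm\psi_\infty\leq\norm{\psi+e}_\infty$ whenever $\norm e_2=0$. This gives the bound on $a_{st}$ and shows that $\cM_s$ is closed under uniform limits. Thus (N1) holds for $\cM_s$. The argument of Section~\ref{SS:induction} then proves $K_s\subset\cM_s$, once Lemma~\ref{L:hull} is established for $\cM_s$.

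So let $b=\int_Lx\,d\lambda(x)$, with $L\subset\Omega\cap\cM_s$ compact. By Lemma~\ref{L:hull}, we can choose $Z$ such that $b$ lies in the $\norm\cdot_2$-closure of $C(Z)$. Given $x=\psi+e\in L$, choose an extension $Z'\to Z$ of the same kind with $\psi\in C(Z')$. A distal extension of minimal systems has a relatively invariant measure (\cite{Gl75}; see also \cite[Proposition 5.4]{GHSY}). This is a weak$^*$ continuous equivariant map $z\mapsto\kappa_z$, with $\kappa_z$ a probability measure on the fibre over $z$. Unique ergodicity gives $\int\kappa_z\,dm_Z(z)=m_{Z'}$. Hence $\Phi_x(z):=\int\psi\,d\kappa_z$ is continuous, is bounded by $1$, and satisfies
\begin{equation}\label{E:proj}
\Av(x\chi)=\int\Phi_x\,\chi\,dm_Z\quad\text{for all }\chi\in C(Z).
\end{equation}
Fix $z$, and let $\chi$ run through a sequence of nonnegative functions of integral $1$ whose supports shrink to $z$. Then \eqref{E:proj} shows that $\Phi_x(z)$ is a Borel function of $x$. Being continuous in $z$, it is jointly measurable, and $\Phi(z):=\int\Phi_x(z)\,d\lambda(x)$ is continuous by bounded convergence. Integrating \eqref{E:proj} in $x$ gives $\Av((b-\Phi)\chi)=0$ for all $\chi\in C(Z)$. Since $b-\Phi$ lies in the $\norm\cdot_2$-closure of $C(Z)$, we get $\norm{b-\Phi}_2=0$. Hence $b\in\cM_s$. \qed

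\end{document}
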